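\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathsf Z}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\w}{\mathbf w}
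\newcommand{\m}{\mathbf m}
\newcommand{\Qsym}{\QQ(y)^{y\leftrightarrow y^{-1}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Log}{Log}

\title[Weyl invariance via two McKay equivalences]{Weyl Invariance for Local Calabi-Yau Orbifolds via Two McKay Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\XX$ be an orbifold Calabi-Yau threefold with transverse $A_N$ structure along an affine line. Bryan and Pietromonaco showed that its stable pair series equals the Bryan--Steinberg series of the crepant resolution, and that the coefficients are rational, symmetric and Weyl invariant. This is the basis of their orbifold Gopakumar-Vafa invariants. We give a short proof that needs neither the Donaldson--Thomas crepant resolution theorem nor the Buelles--Moreira functional equation. Both the McKay equivalence and its dual turn an orbifold stable pair into a sheaf with a section on the resolution. One Hall algebra identity counts either kind of pair, and in type $A_1$ the two curve classes differ by the Weyl reflection.
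\end{abstract}

\maketitle

\section{Introduction}

\subsection{Curve Counting on a Smooth Threefold}

Throughout, a CY3 is a smooth quasi-projective complex threefold $Y$ with trivial canonical bundle. Write $N_1(Y)$ for the lattice of proper $1$-cycles modulo numerical equivalence. A sheaf $F$ with proper support of dimension at most one has a class $(\gamma,n)\in N_1(Y)\oplus\ZZ$, where $\gamma$ is its cycle and $n=\chi(F)$. A \emph{stable pair} \cite{PT} is such a sheaf, with no zero-dimensional subsheaves, together with a section whose cokernel is zero-dimensional.

Let $A$ be the ring of formal series $f=\sum_\gamma f_\gamma q^\gamma$ with $f_\gamma\in\QQ((y))$ and $f_\gamma=0$ unless $\gamma$ is effective or zero. Let $\Z^\DT_Y,\Z^\PT_Y\in A$ be the series whose $q^\gamma y^n$ coefficients are the Behrend-weighted Euler characteristics of the Hilbert scheme and of the space of stable pairs in class $(\gamma,n)$.

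\begin{theorem}[{Bridgeland \cite[Theorem 1.1]{Br}, Toda \cite{To1,To3}}]\label{thm:BT}
We have $\Z^\PT_Y=\Z^\DT_Y/(\Z^\DT_Y)_0$. Each coefficient $(\Z^\PT_Y)_\gamma$ lies in the field $\Qsym\subset\QQ((y))$ of rational functions invariant under $y\mapsto y^{-1}$.
\end{theorem}

For $f\in A$ with $f_0=1$, put $\Log f=\sum_{k\geq1}\frac{\mu(k)}{k}\Psi_k(\log f)$, where $\Psi_k$ substitutes $q^{k\gamma}$ for $q^\gamma$ and $(-y)^k$ for $-y$. With $\psi=y^{-1}(1+y)^2$, the Gopakumar-Vafa (GV) invariants of $Y$ are defined by
\begin{equation}\label{eq:GVY}
\Log\Z^\PT_Y=\sum_{\gamma\neq0}\ \sum_{g\in\ZZ}n^Y_g(\gamma)\,\psi^{g-1}q^\gamma,
\end{equation}
with $g$ bounded above for each $\gamma$.

\subsection{The Theorem of Bryan and Pietromonaco}

\begin{definition}\label{def:orbifold}
An \emph{orbifold CY3 of type $A_N$ along a line} is a smooth orbifold $\XX$, locally modelled on $[\CC^2/\mu_{N+1}]\times\CC$ with $\mu_{N+1}\subset\mathrm{SL}_2(\CC)$, such that $K_\XX$ is trivial, the coarse space $X$ is quasi-projective, and the singular locus $B\subset X$ is isomorphic to $\CC$.
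\end{definition}

The local orbifold curves and surfaces of \cite{BP} are all of this kind. Let $\pi:Y\to X$ be the crepant resolution. Its exceptional divisors $D_1,\dots,D_N$ are $\PP^1$-bundles over $B$. The classes $\alpha_i$ of their fibers $C_i$ are the simple roots of an $A_N$ root lattice $\Lambda\subset N_1(Y)$, with $\langle\alpha_i,\alpha_j\rangle=-\alpha_i\cdot D_j$. Every $\gamma\in N_1(Y)$ splits uniquely over $\QQ$ as
\[
\gamma=\beta+v,\qquad \beta\cdot D_i=0\ \text{ for all }i,\qquad v\in\Lambda\otimes\QQ .
\]
Since $\langle v,\alpha_i\rangle=-\gamma\cdot D_i$ is an integer, $v$ lies in the weight lattice $\Lambda^\vee$. We write $q^\gamma=Q^\beta\w^v$. If $W$ is the Weyl group, then
\begin{equation}\label{eq:FH}
\ZZ[\Lambda^\vee]^W=\ZZ[\Phi_1,\dots,\Phi_N]
\end{equation}
is the polynomial ring on the orbit sums of the fundamental weights \cite[Theorem 23.24]{FH}.

For $f\in A$, let $f_\exc$ be the sum of the terms with $\beta=0$. The \emph{Bryan--Steinberg series} is
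\[
\Z^\BS_Y=\Z^\PT_Y/(\Z^\PT_Y)_\exc .
\]
Let $\Z^\PT_\XX$ be the Behrend-weighted series of stable pairs $(G,s)$ on $\XX$. Here a pair is recorded by the class of $\FM^{-1}(G)$, where $\FM:D^b(Y)\to D^b(\XX)$ is the McKay equivalence. Either of the two normalizations in \S\ref{sec:McKay} may be used.

\begin{introtheorem}[{\cite[Theorems 1 and 2.16]{BP}}]\label{thm:main}
Let $\XX$ be an orbifold CY3 of type $A_N$ along a line. Then $\Z^\PT_\XX=\Z^\BS_Y$ as formal series. For every $\beta$, the coefficient of $Q^\beta$ in this series is the expansion in $y$ of an element
\[
f_\beta(y,\w)\in\Qsym\otimes_\ZZ\ZZ[\Lambda^\vee]^W .
\]
\end{introtheorem}

The orbifold GV invariants of \cite[Definition 1]{BP} can therefore be defined. After M\"obius inversion, the definition reads
\begin{equation}\label{eq:GVX}
\Log\Z^\PT_\XX=\sum_{\beta\neq0}\ \sum_{g\in\ZZ}\ \sum_{\m\in\ZZ^N_{\geq0}}n^\XX_g(\beta;\m)\,\Phi_1^{m_1}\cdots\Phi_N^{m_N}\,\psi^{g-1}Q^\beta .
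\end{equation}

\begin{introtheorem}[{\cite[Theorem 2]{BP}}]\label{thm:GV}
For all $\beta\neq0$ and $g\in\ZZ$,
\[
\sum_{\m}n^\XX_g(\beta;\m)\,\Phi_1^{m_1}\cdots\Phi_N^{m_N}=\sum_{v\in\Lambda^\vee}n^Y_g(\beta+v)\,\w^v ,
\]
and both sums are finite. The $n^\XX_g(\beta;\m)$ are integers, and for each $\beta$ only finitely many of those with $g\geq0$ are non-zero.
\end{introtheorem}

In particular, vanishing in negative genus passes from $Y$ to $\XX$. For $Y$ this vanishing is quoted from the literature in \cite{BP}; we neither use nor reprove it.

\subsection{The Method and Earlier Work}

The original proof of Theorem~\ref{thm:main} rests on two long wall-crossing arguments in derived categories. The first is that of Beentjes--Calabrese--Rennemo \cite{BCR}, which supplies orbifold rationality, duality and the crepant resolution theorem. The second gives the functional equation of Buelles--Moreira \cite{BM}. Both produce identities of rational functions, which must then be converted into identities of series. The formulas of Bryan--Steinberg \cite{BS} and Young \cite{Yo} are also needed.

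We assume none of these results. Apart from the McKay equivalence, our substantial inputs concern only the smooth threefold $Y$. They are Theorem~\ref{thm:BT} and the integration map on which it rests (Theorem~\ref{thm:Hall}). The proof has three parts.
\begin{itemize}
\item A proper curve meets $B$ in a finite set. As a result, the space of stable pairs on $\XX$ is \emph{isomorphic} to a space of sheaves with a section on $Y$ (Proposition~\ref{prop:pairs}).
\item One Hall algebra identity counts these, and the answer is the same for the McKay equivalence and for its dual (Proposition~\ref{prop:count}).
\item For $N=1$, the two equivalences assign reflected classes to a stable pair, so the answer is Weyl invariant (Proposition~\ref{prop:A1}). For general $N$ we contract one $D_i$ at a time.
\end{itemize}

Several of these ideas have a history. Bryan and Steinberg \cite{BS} hoped for an identification like Proposition~\ref{prop:pairs}. It can fail when the orbifold locus is proper, and \cite{BCR} describes what replaces it. Its proof is a tilting argument, in the spirit of Calabrese's description of sheaves on $\XX$ as perverse coherent sheaves \cite{Ca1}. The counting argument adapts those of Bridgeland \cite{Br} and Bryan--Steinberg. Comparing two dual tilts is the mechanism behind the flop formulas of Toda \cite{To2} and Calabrese \cite{Ca2}. Buelles and Moreira \cite{BM} observed that the dualities of $Y$ and of an $A_1$ orbifold differ by a twist inducing the reflection. What we add is that, for $B\cong\CC$, these ideas give the theorem directly, one coefficient at a time.

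\begin{remark}[Non-compactness]\label{rem:noncompact}
The paper \cite{Br} is written for projective $Y$ with $H^1(\OO_Y)=0$. Like \cite[Theorem 1.1]{BP}, we use its results for quasi-projective $Y$. One works with those sheaves on a smooth compactification that are supported in $Y$, and the point requiring justification is the pair of Behrend function identities of Joyce--Song \cite{JS}. Toda's argument \cite[Theorem 2.6]{To3} derives them from a $(-1)$-shifted symplectic structure, which for properly supported sheaves is provided by \cite[Corollary 6.2]{BD}. See also \cite[Theorems 6.3 and 6.4]{Pa} and \cite[\S4.6]{Ob}. The further extension to complexes of non-zero rank, required in \cite[\S2.7]{BP}, is not needed here.
\end{remark}

\section{Orbifold PT Theory Through the Resolution}

\subsection{Weyl-Invariant Series}

The group $W$ acts on $N_1(Y)$ through the reflections
\[
s_i(\gamma)=\gamma+(\gamma\cdot D_i)\,\alpha_i .
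\]
These fix $\beta$ and act on $v$ in the usual way. Call $f\in A$ \emph{$s_i$-invariant} if $f_{s_i\gamma}=f_\gamma$ for all $\gamma\in N_1(Y)$, and \emph{$W$-invariant} if this holds for every $i$.

Pairing with the pullback of an ample divisor on $X$ shows that an effective cycle has $\beta=0$ exactly when $\pi$ contracts it. Hence $f\mapsto f_\exc$ is a ring homomorphism.

\begin{lemma}\label{lem:W}
\begin{enumerate}[(i)]
\item The $s_i$-invariant series form a subring of $A$. If $f$ belongs to it and $f_0=1$, then so do $f_\exc$, $1/f$ and $\Log f$.
\item If $f\in A$ is $W$-invariant, then for each $\beta$ only finitely many of the coefficients $f_{\beta+v}$ are non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $s_i$ is additive and fixes $\beta$. So invariance is preserved by products, by $f\mapsto f_\exc$, by the $\Psi_k$, and by forming power series in $f-1$.

(ii) Let $H$ be ample on $Y$, and define $0\neq h\in\Lambda^\vee$ by $\langle h,v\rangle=H\cdot v$. If $f_{\beta+v}\neq0$, then the whole $W$-orbit of $\beta+v$ is effective, so
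\[
\langle uh,v\rangle\geq-H\cdot\beta\qquad\text{for all }u\in W .
\]
The reflection representation is irreducible and non-trivial, so the vectors $uh$ span it and sum to zero. These inequalities therefore confine $v$ to a bounded set.
\end{proof}

\subsection{The Two McKay Equivalences}\label{sec:McKay}

By \cite{BKR,CT}, $Y$ is the Hilbert scheme of substacks of $\XX$ in the class of a general point, and the universal substack is the kernel of an equivalence
\[
\FM_+:D^b(Y)\to D^b(\XX),\qquad \FM_+(\OO_Y)=\OO_\XX .
\]
Conjugating by the derived duals gives a second Fourier--Mukai equivalence,
\[
\FM_-(E)=\FM_+(E^\vee)^\vee .
\]

\'Etale locally near a point of $B$, we have the tautological bundle $\RR=\bigoplus_{j=0}^N\RR_j\otimes\rho_j$ on $Y$ \cite{GV,KV}. Here the $\rho_j$ are the characters of $\mu_{N+1}$, with $\rho_0$ trivial, and the $\RR_j$ are line bundles with $\RR_0=\OO_Y$ and $\deg\RR_j|_{C_i}=\delta_{ij}$. As complexes of $\OO_X$-modules with a $\mu_{N+1}$-action,
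\begin{equation}\label{eq:local}
\FM_+(E)=R\pi_*(\RR\otimes E),\qquad \FM_-(E)=R\pi_*(\RR^\vee\otimes E).
\end{equation}
The second formula follows from the first by Grothendieck duality, since all the canonical sheaves are trivial. It places $\FM_-(\OO_{C_i}(-1))$ in degree one, so $\FM_-$ is the normalization of \cite{BP}.

For the rest of this section $\FM$ denotes either functor. We need the following properties, which both have.
\begin{enumerate}[(a)]
\item $\FM(\OO_Y)=\OO_\XX$. Hence $H^*(Y,E)=H^*(\XX,\FM(E))$.
\item $\FM$ is local over $X$ and is the identity over $X\setminus B$. In particular, $E$ and $\FM(E)$ are supported over the same subset of $X$.
\item If $E$ is a sheaf, the cohomology sheaves $\HH^k\FM(E)$ vanish for $k\neq0,1$. Hence $\HH^1\FM$ is right exact on sheaves.
\end{enumerate}
Property (c) comes from \eqref{eq:local}, as the fibers of $\pi$ have dimension at most one. It shows that for a sheaf $G$ on $\XX$ there are no non-zero maps from $D^{\leq-2}(Y)$ to $\FM^{-1}(G)$, and none from $\FM^{-1}(G)$ to $D^{\geq1}(Y)$. Therefore:
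\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If $G$ is a sheaf, then $\FM^{-1}(G)$ is concentrated in degrees $-1$ and $0$.
\end{enumerate}

\subsection{Stable Pairs on $\XX$ as Pairs on $Y$}

Call a sheaf or complex \emph{contracted} if it is supported over a finite subset of $X$. On $\XX$ this just means zero-dimensional.

\begin{definition}
Let $\TT$ be the category of contracted sheaves $T$ on $Y$ with $\HH^1\FM(T)=0$. A \emph{$\TT$-pair} is a sheaf $F$ on $Y$ with proper support of dimension at most one, together with a section $s$, such that
\[
\coker(s)\in\TT\qquad\text{and}\qquad\Hom(\TT,F)=0 .
\]
\end{definition}

By (c), $\TT$ is closed under quotients and extensions. For $T\in\TT$, the object $\FM(T)$ is a zero-dimensional sheaf, so (a) gives
\begin{equation}\label{eq:H1}
H^1(Y,T)=0 .
\end{equation}
By (a) and (c), any section $s$ of a sheaf $E$ satisfies
\begin{equation}\label{eq:coker}
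\HH^1\FM(E)\cong\HH^1\FM(\coker s).
\end{equation}

\begin{proposition}\label{prop:pairs}
The functor $\FM$ identifies $\TT$-pairs on $Y$ with stable pairs on $\XX$.
\end{proposition}

\begin{proof}
A proper subset of $X$ meets the affine curve $B$ in a finite set. Suppose that $F$ and $G=\FM(F)$ are both sheaves. By (b), one has proper support of dimension at most one if and only if the other does. In that case their sections correspond by (a), and by (b) a section of $F$ has contracted cokernel if and only if the matching section of $G$ does.

Let $(G,s)$ be a stable pair and put $F=\FM^{-1}(G)$. By (b), the sheaf $K=\HH^{-1}(F)$ is supported over the points where the support of $G$ meets $B$, so it is contracted. Thus $\FM(K[1])$ lies in degrees $\leq0$ and has zero-dimensional cohomology. It has no non-zero map to the pure sheaf $G$. By (d), there is a canonical map $K[1]\to F$ inducing the identity on $\HH^{-1}$. This map must vanish, so $K=0$ and $F$ is a sheaf. Now $\coker(s)\in\TT$ by \eqref{eq:coker}. For $T\in\TT$, purity gives $\Hom(T,F)=\Hom(\FM(T),G)=0$.

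Conversely, let $(F,s)$ be a $\TT$-pair. By \eqref{eq:coker}, $G=\FM(F)$ is a sheaf, and only its purity is in question. Let $G_0$ be a zero-dimensional sheaf on $\XX$ and put $E=\FM^{-1}(G_0)$. Applying $\FM$ to the triangle
\[
\HH^{-1}(E)[1]\to E\to\HH^0(E)
\]
and using (c) gives $\HH^1\FM(\HH^0(E))=0$. So $\HH^0(E)\in\TT$, and
\[
\Hom(G_0,G)=\Hom(E,F)=\Hom(\HH^0(E),F)=0 .\qedhere
\]
\end{proof}

For $V=Y$ or $\XX$, let $\MM_V$ be the stack of sheaves with proper support of dimension at most one. Let $\MM_V(\OO)$ be the stack of such sheaves with a section. In a flat family, having a sheaf as Fourier--Mukai transform is an open condition, and where it holds the transforms form a flat family \cite[Lemma 4.3]{Br0}. So $\FM$ is an isomorphism between open substacks of $\MM_Y$ and $\MM_\XX$, compatibly with sections. Proposition~\ref{prop:pairs} is therefore an isomorphism of moduli spaces.

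\begin{remark}
Locally over $X$, the bundle $\RR$ is globally generated and has $\OO_Y$ as a summand. So for $\FM_+$, the category $\TT$ consists of the contracted sheaves with $R^1\pi_*=0$, and $\TT$-pairs are the $\pi$-stable pairs of \cite{BS}. For $\FM_-$, the sheaves $\OO_{C_i}(-1)$ are excluded from $\TT$.
\end{remark}

\subsection{Behrend Functions}

The next lemma and its proof are Bridgeland's \cite[Theorem 3.1]{Br}, following an idea of Pandharipande and Thomas. We give the argument to show that the orbifold points do not interfere.

\begin{lemma}\label{lem:Behrend}
Let $(G,s)\in\MM_V(\OO)$ be a quotient of $\OO_Y$ or a stable pair on $\XX$. Then the Behrend functions satisfy $\nu_{\MM_V(\OO)}(G,s)=(-1)^{\chi(G)}\nu_{\MM_V}(G)$.
\end{lemma}

\begin{proof}
The formula holds for any pair with $H^1(G)=0$, because near such a sheaf $\MM_V(\OO)\to\MM_V$ is a vector bundle of rank $\chi(G)$.

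In general, choose a very ample line bundle $L$ on the coarse space with $H^1(G\otimes L)=0$. Choose a section $h$ of $L$ that is non-zero at the associated points of $G$, on the support of $\coker(s)$, and at the finitely many orbifold points of the support of $G$. Then $h$ vanishes on a finite subset $\Sigma$ of this support. Near $\Sigma$ we have $(G,s)=(\OO_Z,1)$ for a curve $Z$, on which $h$ cuts out a Cartier divisor $K$ of length $m=\chi(G\otimes L)-\chi(G)$.

A deformation $(G_S,s_S)$ over an Artinian local base $S$ has the form $(\OO_{Z_S},1)$ near $\Sigma$. Given also a relative Cartier divisor $K_S\subset Z_S$ extending $K$, we obtain a deformation $(G_S(K_S),s_S)$ of $(G\otimes L,hs)$. Every deformation of $(G\otimes L,hs)$ arises uniquely in this way. Indeed, near $\Sigma$ its sheaf is cyclic and its section is a lift of the non-zero-divisor $h$, so the section is a non-zero-divisor with flat cokernel. We recover $K_S$ as its zero scheme, and $G_S$ by passing, near $\Sigma$, to the subsheaf it generates.

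The choice of $K_S$ is unobstructed, since its equation can always be lifted. The tangent space to this choice is $H^0(\OO_K(K))\cong\CC^m$. Neither pair has automorphisms, so the complete local ring of $\MM_V(\OO)$ at $(G\otimes L,hs)$ is a power series ring in $m$ variables over the one at $(G,s)$. By Artin approximation the corresponding product decomposition holds \'etale locally. Hence
\[
\nu(G,s)=(-1)^m\nu(G\otimes L,hs)=(-1)^{m+\chi(G\otimes L)}\nu(G\otimes L)=(-1)^{\chi(G)}\nu(G),
\]
where the last step uses that $-\otimes L$ is an automorphism of $\MM_V$.
\end{proof}

\subsection{The Hall Algebra Identity}

We use the motivic Hall algebra of $\MM_Y$ \cite[\S\S4--5]{Br}. It is spanned by stacks over $\MM_Y$, and $a*b$ parametrizes extensions with subsheaf from $a$ and quotient from $b$. We complete it like $A$, allowing sums over all classes $(\gamma,n)$ with $n$ bounded below for each $\gamma$. Let $\LL$ be the class of the affine line. An element is \emph{regular} if in each class it is a combination of varieties over $\MM_Y$, with coefficients in $\QQ[\LL^{\pm1},(1+\LL+\dots+\LL^k)^{-1}:k\geq1]$.

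\begin{theorem}[Joyce \cite{Jo}, Joyce--Song \cite{JS}]\label{thm:Hall}
\begin{enumerate}[(i)]
\item The regular elements form a subalgebra, closed under the bracket $\{a,b\}=(a*b-b*a)/(\LL-1)$. There is a continuous algebra homomorphism $I$ from it to $A$ that kills all brackets and sends $\LL$ to $1$. It sends a variety $\phi:S\to\MM_Y$ of class $(\gamma,n)$ to $e(S,\phi^*\nu_{\MM_Y})\,(-y)^nq^\gamma$.
\item Let $\TT\subset\MM_Y$ be an open substack closed under extensions and direct summands. Suppose it is of finite type in each class and its objects have $\chi\geq0$. If $1_\TT$ is its class, then $(\LL-1)\log1_\TT$ is regular.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorems 5.1 and 5.2]{Br}; brackets are killed because the Euler form vanishes on sheaves of dimension at most one. Part (ii) is the no-poles theorem. It appears in \cite[Theorem 6.3]{Br} for semistable sheaves. For general $\TT$ see \cite[Theorems 4 and 5]{BR}, or the formulation for ``log-able'' subcategories in \cite{BCR}. Remark~\ref{rem:noncompact} applies here too.

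\begin{proposition}\label{prop:count}
Whether classes are recorded using $\FM_+$ or $\FM_-$, we have
\[
\Z^\PT_\XX=\Z^\DT_Y/(\Z^\DT_Y)_\exc .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:H1}, all quotients of an object of $\TT$ have $\chi\geq0$. Its Harder--Narasimhan slopes are thus non-negative, so the objects of $\TT$ in a fixed class form a bounded family. Hence Theorem~\ref{thm:Hall}(ii) applies to $\TT$. The sheaf of a $\TT$-pair is an extension of an object of $\TT$ by a quotient of $\OO_Y$. So $\TT$-pairs are also bounded in each class, and $n$ is bounded below for each $\gamma$.

Forgetting sections, we obtain Hall algebra elements $\Hilb$, $P$ and $1^\OO_\TT$. They parametrize quotients of $\OO_Y$, $\TT$-pairs, and objects of $\TT$ with an arbitrary section, respectively. The first two are regular, since their points have no automorphisms. Proposition~\ref{prop:pairs} and Lemma~\ref{lem:Behrend} give
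\[
I(\Hilb)=\Z^\DT_Y,\qquad I(P)=\Z^\PT_\XX .
\]

Let $\mathcal N\subset\MM_Y(\OO)$ be the open substack of pairs $(E,s)$ with $\coker(s)\in\TT$. We decompose it in two ways. Filtering $E$ by the image of $s$ gives
\begin{equation}\label{eq:first}
[\mathcal N]=\Hilb*\,1_\TT .
\end{equation}
Next, let $T\subset E$ be the largest subsheaf lying in $\TT$, so that $\Hom(\TT,E/T)=0$. Let $\bar s$ be the induced section of $E/T$. The exact sequence
\[
T\to\coker(s)\to\coker(\bar s)\to0
\]
shows that $(E,s)\in\mathcal N$ if and only if $(E/T,\bar s)$ is a $\TT$-pair. By \eqref{eq:H1}, the lifts of $\bar s$ to $E$ form an affine space over $H^0(T)$, and in families they form an affine bundle. Therefore
\begin{equation}\label{eq:second}
[\mathcal N]=1^\OO_\TT*P .
\end{equation}

If $E$ is contracted, then by \eqref{eq:coker} we have $(E,s)\in\mathcal N$ if and only if $E\in\TT$. So the terms of \eqref{eq:first} with $\beta=0$ read $1^\OO_\TT=\Hilb_\exc*\,1_\TT$. Together with \eqref{eq:first} and \eqref{eq:second}, this yields
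\[
\Hilb=\Hilb_\exc*\big(1_\TT*P*1_\TT^{-1}\big).
\]
Conjugation by $1_\TT$ is the operator $\exp\{\eta,-\}$, where $\eta=(\LL-1)\log1_\TT$ is regular. The factor in parentheses is therefore regular and has the same image under $I$ as $P$. Applying $I$ gives $\Z^\DT_Y=(\Z^\DT_Y)_\exc\,\Z^\PT_\XX$.
\end{proof}

\section{Weyl Invariance and the Gopakumar-Vafa Invariants}

\subsection{The Reflection in Type $A_1$}

\begin{proposition}\label{prop:A1}
If $N=1$, then $\Z^\DT_Y/(\Z^\DT_Y)_\exc$ is $s_1$-invariant.
\end{proposition}

\begin{proof}
Write $D=D_1\cong\PP^1\times\CC$ and $\alpha=\alpha_1$. Let $(G,s)$ be a stable pair on $\XX$. By Proposition~\ref{prop:pairs}, the objects $F_\pm=\FM_\pm^{-1}(G)$ are sheaves. Both have Euler characteristic $\chi(G)$. Let $\gamma_\pm$ be their curve classes. By Proposition~\ref{prop:count}, we get the same series whether we record $\gamma_+$ or $\gamma_-$. It is therefore enough to prove that $\gamma_-=s_1(\gamma_+)$.

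The sheaves $F_\pm$ agree outside $D$, and the only proper curves in $D$ are fibers. So $\gamma_-=\gamma_++c\,\alpha$ for some integer $c$.

To find $c$, apply \eqref{eq:local} to $\OO_D(-1)$. The summand $\RR_0$ contributes nothing. The summands $\RR_1$ and $\RR_1^\vee$ contribute $H^*(\PP^1,\OO)$ and $H^*(\PP^1,\OO(-2))$ on each fiber. Thus $\FM_+(\OO_D(-1))$ and $\FM_-(\OO_D(-1))[1]$ are line bundles on the orbifold locus $\BB\subset\XX$, and $\mu_2$ acts on both by the sign character. Their ratio descends to $B\cong\CC$, so they are isomorphic. Since equivalences preserve Euler pairings,
\[
\chi(F_-,\OO_D(-1))=-\chi(F_+,\OO_D(-1)).
\]
By Riemann--Roch, this says $\gamma_-\cdot D=-\gamma_+\cdot D$. As $\alpha\cdot D=-2$, we conclude that $c=\gamma_+\cdot D$.
\end{proof}

\subsection{The General Case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove in turn (A) the equality of series, (B) Weyl invariance, and (C) finiteness in $\w$, rationality and symmetry in $y$.

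\smallskip
\textbf{(A)} Proposition~\ref{prop:count} and Theorem~\ref{thm:BT} give
\[
\Z^\PT_\XX=\frac{\Z^\DT_Y}{(\Z^\DT_Y)_\exc}=\frac{\Z^\PT_Y}{(\Z^\PT_Y)_\exc}=\Z^\BS_Y .
\]

\textbf{(B)} Fix $i$. As the Cartan matrix is invertible, some integral combination $M$ of the $D_j$ has $M\cdot C_i=0$ and $M\cdot C_j>0$ for $j\neq i$. \'Etale locally on $X$, the map $\pi$ is toric and $M$ is a relatively nef toric divisor. So $M$ defines a factorization
\[
Y\to X_i\to X,
\]
with $X_i$ projective over $X$, in which the first map contracts just the ruling of $D_i$. The variety $X_i$ has transverse $A_1$ singularities along a copy of $B$, and $Y$ is its crepant resolution.

Let $\XX_i$ be the canonical smooth orbifold with coarse space $X_i$ \cite[Proposition 2.8]{Vi}. Outside codimension two it agrees with $Y\setminus D_i$, so its canonical bundle is trivial. Thus $\XX_i$ is an orbifold CY3 of type $A_1$ along a line. By Proposition~\ref{prop:A1}, the series
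\[
\Z_i=\Z^\DT_Y\Big/\sum_{k\geq0}(\Z^\DT_Y)_{k\alpha_i}\,q^{k\alpha_i}
\]
is $s_i$-invariant. Its denominator involves only classes with $\beta=0$, so it cancels in the ratio
\[
\frac{\Z_i}{(\Z_i)_\exc}=\frac{\Z^\DT_Y}{(\Z^\DT_Y)_\exc}=\Z^\PT_\XX .
\]
By Lemma~\ref{lem:W}(i), $\Z^\PT_\XX$ is $s_i$-invariant. Since $i$ was arbitrary, it is $W$-invariant.

\smallskip
\textbf{(C)} By (B) and Lemma~\ref{lem:W}(ii), the coefficient of $Q^\beta$ is a finite $\QQ((y))$-linear combination of $W$-orbit sums of monomials $\w^v$. By (A), the coefficient of each $Q^\beta\w^v$ is an integer polynomial in finitely many of the $(\Z^\PT_Y)_\gamma$. It lies in $\Qsym$ by Theorem~\ref{thm:BT}.
\end{proof}

\subsection{The Gopakumar-Vafa Invariants}

\begin{proof}[Proof of Theorem~\ref{thm:GV}]
The operation $\Log$ turns quotients into differences and commutes with $f\mapsto f_\exc$. By Theorem~\ref{thm:main}, $\Log\Z^\PT_\XX$ is therefore the part of $\Log\Z^\PT_Y$ with $\beta\neq0$. Since $\psi^{g-1}\in y^{1-g}(1+y\ZZ[[y]])$, a Laurent series in $y$ has a unique expansion in the $\psi^{g-1}$ with $g$ bounded above. Comparing \eqref{eq:GVY} with \eqref{eq:GVX} gives the stated formula.

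By Lemma~\ref{lem:W}, $\Log\Z^\PT_\XX$ is $W$-invariant, and its $Q^\beta$ coefficient involves only finitely many $\w^v$. So for fixed $\beta$, only finitely many $v$ and $\m$ occur, and $g$ is bounded above.

Finally, $\Z^\PT_\XX$ has integer coefficients, so it is a product of integer powers of factors $1-(-y)^nq^\gamma$. Such a factor has $\Log$ equal to $-(-y)^nq^\gamma$. Hence $\Log\Z^\PT_\XX$ has integer coefficients. They remain integers when we expand in the $\psi^{g-1}$ and then, by \eqref{eq:FH}, in the $\Phi_i$.
\end{proof}

\end{document}
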